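# Constant dimension codes beyond the MRD bound: an explicit asymptotically optimal construction, and $A_2(8,4;4)\ge 5021$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coset construction of Heinlein and Kurz attains, for certain parameters, the upper bound for constant dimension codes that contain a lifted MRD code. We go beyond that bound in two ways.

First, for every codeword dimension $k$ and every distance, we construct explicit codes in $\mathbb F_q^n$ whose size is at least $1-q^{2k-n/C}$ times the packing bound, where $C$ depends on neither $q$ nor $n$. This answers a challenge of Blackburn and Etzion. For $4\le d\le 2k-2$ it beats every code containing a lifted MRD code, over every field, once $n\ge n_0(k)$.

Second, we improve the coset construction for $(n,d;k)=(8,4;4)$ by $q^7+q^6+q^5$ codewords for every $q$. In particular $A_2(8,4;4)\ge5021$.

## 1. Introduction

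Let $A_q(n,d;k)$ be the largest size of a set of $k$-subspaces of $\mathbb F_q^n$ in which distinct members $U,U'$ satisfy $2k-2\dim(U\cap U')\ge d$. Throughout,
$$d=2\delta,\qquad 2\le\delta\le k,\qquad t=k-\delta+1,\qquad j=k-t=\delta-1 .$$
The distance condition says that each $t$-subspace lies in at most one codeword. This gives the *packing bound*
$$A_q(n,2\delta;k)\le P:=\frac{{n\brack t}_q}{{k\brack t}_q}<P^*:=q^{t(n-k)}\prod_{i=\delta}^{k}(1-q^{-i})^{-1}.$$

### 1.1 Previous results

**Codes containing a lifted MRD code.** For $n\ge2k$, a lifted maximum rank distance (LMRD) code has $q^{t(n-k)}$ words, all meeting a fixed $(n-k)$-subspace trivially [21]. The multilevel construction [7], the coset construction [13] and most of their successors add words to such a code. See the survey [19], and [10] for recent work.

Upper bounds for codes containing an LMRD code are called *MRD bounds* [8, 12]. Heinlein and Kurz [13] attain the MRD bound for $(8,4;4)$ and $(3k-3,2k-2;k)$ over every field, and for $(10,6;4)$ over $\mathbb F_2$. They observe that all their improvements are limited by this bound.

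**Codes exceeding the MRD bound.** To my knowledge, families that exceed it for every $q$ were known only for $k=3$ [14, 15, 16]. For large $q$, the best of these have size $q^{2(n-3)}(1+q^{-3}+O(q^{-4}))$. The packing bound is $q^{2(n-3)}(1+q^{-2}+O(q^{-3}))$.

**The case $(8,4;4)$.** Here the MRD bound is
$$M_0(q)=q^{12}+q^2(q^2+1)^2(q^2+q+1)+1 .$$
Codes of this size appear in [8, 5, 13], and I know of no larger code for any $q\ge3$. For $q=2$, computer search raised $M_0(2)=4797$ to $4801$ [4]. The largest value I know to have been reported since is $4802$ (cf. [19]).

**Probabilistic results for fixed $q$.** For fixed $q,k,\delta$ one has $A_q(n,2\delta;k)\sim P$ as $n\to\infty$ [9, 2]. Blackburn and Etzion [2] obtain relative error $O_{q,k}(n^{\beta}q^{-n/(\ell-1)})$, where $\ell={k\brack t}_q$ and $\beta=\beta(\ell)$. They write that "the challenge is now to construct such codes explicitly".

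Keevash, Sah and Sawhney [17] proved that $P$ is attained when $n\ge n_0(q,k)$ and the necessary divisibility conditions hold. These results give no information when $n$ is fixed and $q$ is large.

### 1.2 New results

**Theorem 1.** *For $2\le\delta\le k$ there is an integer $C=C(k,\delta)$ with the following property. Let $q$ be any prime power, let $v\ge k$, and let $n=Cv$ or $n\ge Cv+k$. Then there is an explicit code of $k$-subspaces of $\mathbb F_q^n$ with distance at least $2\delta$ and size*
$$P^*\prod_{i=v-k+1}^{v}(1-q^{-i})\;>\;(1-q^{k-v})P^* .$$
*Consequently, for all $q$ and all $n\ge k$,*
$$\bigl(1-q^{\,2k-n/C}\bigr)P\le A_q(n,2\delta;k)\le P. \tag{1}$$
*One can take $C(k,2)=\binom{2k-2}{k-1}$, and in general $C\le \exp(O(k^4\log k))$.*

The codewords are given by formulas. No search is needed beyond choosing models of finite fields and at most $k$ matrices in $GL_2(\mathbb F_q)$.

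**Corollary 2.** *Let $2\le\delta<k$ and $n\ge C(k,\delta)\cdot(k+\delta+2)+k$.*

*(a) For every $q$, Theorem 1 gives a code larger than every code with the same parameters that contains an LMRD code.*

*(b) For fixed $n,k,\delta$ and $q\to\infty$,*
$$A_q(n,2\delta;k)=q^{t(n-k)}\bigl(1+q^{-\delta}+q^{-\delta-1}+O(q^{-\delta-2})\bigr),$$
*whereas codes containing an LMRD code have size $q^{t(n-k)}(1+O(q^{-2\delta}))$.*

For example, $C(3,2)=6$, and $v=5$ gives
$$A_q(30,4;3)\ge q^{54}+q^{52}-q^{49}-q^{47}.$$
The first two terms agree with the packing bound. The earlier constructions give $q^{54}+O(q^{51})$.

The second result concerns the parameters from which the coset construction originated.

**Theorem 3.** *For every prime power $q$,*
$$A_q(8,4;4)\ge M_1(q):=M_0(q)+q^7+q^6+q^5 .$$
*In particular, $A_2(8,4;4)\ge5021$, and $A_3(8,4;4)\ge546301$ compared with $M_0(3)=543142$. For every $n\ge12$ we have $A_q(n,4;4)\ge q^{3(n-8)}M_1(q)$, and this also exceeds the MRD bound.*

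**Scope.** The constant $C$ is large in general. I do not improve the bounds of [13] at the short lengths $(3k-3,2k-2;k)$ and $(10,6;4)$. For fixed $q$ and very large $n$, the probabilistic codes can be larger than those of Theorem 1. What is new in Theorem 1 is the uniformity in $q$, which yields Corollary 2, and the explicitness.

**Ideas used.** Theorem 1 is inspired by the block spreading technique of Wilson [22] and Blanchard [3] for classical designs. In that technique, the blocks through a common $t$-set receive distinct labels and are then separated in a larger space. A direct $q$-analogue would impose a condition for each of the ${k\brack t}_q$ subspaces of a block, so its length would grow with $q$. We avoid this by making the labels polynomials of degree independent of $q$.

Theorem 3 carries the expurgation and augmentation method for planes [16, 15, 1] over to dimension four. The underlying move exchanges the two families of generators of a hyperbolic quadric, which is a known trade [18]. MRD codes containing the alternating matrices were used in [5].

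## 2. Two standard facts

If $y_1,\dots,y_s$ lie in an extension field $K$ of $\mathbb F_q$ and are independent over $\mathbb F_q$, then the *Moore matrix* $(y_i^{q^a})_{1\le i\le s,\ 0\le a<s}$ is invertible. Equivalently:

> **(M)** If $Y\le K$ is an $s$-dimensional $\mathbb F_q$-subspace, the maps $y\mapsto y^{q^a}$, $0\le a<s$, form a $K$-basis of $\operatorname{Hom}_{\mathbb F_q}(Y,K)$.

The second fact is the basic form of linkage [11, 20].

**Lemma 4.** *Let $h\ge k$. A code of $k$-subspaces of $\mathbb F_q^n$ with distance at least $2\delta$ yields such a code in $\mathbb F_q^{n+h}$ that is $q^{th}$ times as large.*

*Proof.* For each codeword $U$, fix an injective linear map $\iota:U\to\mathbb F_{q^h}$. Take the graphs of all maps $x\mapsto\sum_{a<t}c_a\iota(x)^{q^a}$ with $c_a\in\mathbb F_{q^h}$. A $t$-subspace of such a graph projects onto a $t$-subspace of $U$, so it determines $U$. By (M) it then determines the $c_a$. ∎

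## 3. Choosing a basis by polynomials of bounded degree

In this section, polynomials are formal polynomials over $\mathbb F_q$. The zero polynomial counts as homogeneous of every degree.

For a nonzero decomposable vector $p=x_1\wedge\dots\wedge x_t\in\bigwedge^t\mathbb F_q^k$, write $X_p=\langle x_1,\dots,x_t\rangle$.

**Definition.** A *frame of degree $D$* for $(k,t)$ is a $k\times k$ matrix $R$ of homogeneous polynomials of degree $D$ in the coordinates of $\bigwedge^t\mathbb F_q^k$, with the following property. For every nonzero decomposable $p\in\bigwedge^t\mathbb F_q^k$, the matrix $R(p)$ is invertible and its first $t$ columns span $X_p$.

**Proposition 5.** *For $0\le t<k$ there is $D=D(k,t)<(k+1)^{(k+1)t}$ such that a frame of degree $D$ exists over every $\mathbb F_q$. For $t\ge1$ we have $D\ge1$. For $t=k-1$ one can take $D=k-1$.*

Identify $\mathbb F_q^k$ with $\mathbb F_{q^k}$ so that the first basis vector $e_1$ is $1$. Let $M(x)$ be the matrix of multiplication by $x$. Its entries are linear in $x$, and $M(x)e_1=x$.

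The norm $N(x)=\det M(x)$ is homogeneous of degree $k$ and has no nontrivial zero over $\mathbb F_q$. The adjugate $M^\sharp(x)$ is homogeneous of degree $k-1$, and it equals $N(x)M(x)^{-1}$ for $x\ne0$.

**Lemma 6.** *There is a homogeneous polynomial map $\mu:\mathbb F_q^k\times\mathbb F_q^k\to\mathbb F_q^k$ of degree $k+1$ such that $\mu(u,w)\in\langle u,w\rangle$, and $\mu(u,w)\ne0$ unless $u=w=0$.*

*Proof.* Call a point $(x:y)$ of the projective line over $\mathbb F_q$ *bad* for $\psi\in GL_2(\mathbb F_q)$ if $\psi\,(x^k,y^k)^{\mathsf T}$ is proportional to $(x,y)^{\mathsf T}$.

Each of the $q+1$ points is bad for a fraction $1/(q+1)$ of all $\psi$. So the average number of bad points is $1$. The identity has at least two bad points, $(1:0)$ and $(0:1)$. Hence some $\psi=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has none. Put
$$\mu(u,w)=\bigl(cN(u)+dN(w)\bigr)u-\bigl(aN(u)+bN(w)\bigr)w .$$

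If $u,w$ are independent, the two coefficients are not both zero, because $\psi$ is invertible. If $u=xz$ and $w=yz$ with $z\neq0$ and $(x,y)\in\mathbb F_q^2\setminus\{0\}$, then
$$\mu(u,w)=N(z)\bigl[(cx^k+dy^k)x-(ax^k+by^k)y\bigr]z .$$
This is nonzero because $(x:y)$ is not bad. ∎

*Proof of Proposition 5.* We use induction on $t$. For $t=0$ take $R=I$ and $D=0$. Now let $t\ge1$, and let $R'$ be a frame of degree $D'$ for $(k-1,t-1)$.

*Step 1: a nonzero vector of $X_p$.* Contracting $p$ with $t-1$ of the coordinate functionals gives $\binom{k}{t-1}\le2^{k-1}$ vectors. They depend linearly on $p$, lie in $X_p$, and are not all zero.

Pad this list with zeros to length $2^{k-1}$. Merge the vectors in pairs with $\mu$, for $k-1$ rounds. The result is a homogeneous polynomial map $x(p)$ of degree $e=(k+1)^{k-1}$. It satisfies $0\ne x(p)\in X_p$ for every nonzero decomposable $p$.

*Step 2: reduction to $(k-1,t-1)$.* The space $M(x(p))^{-1}X_p$ contains $e_1$. It therefore equals $\langle e_1\rangle\oplus X'$ for a $(t-1)$-subspace $X'\le\langle e_2,\dots,e_k\rangle$. Hence
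$$\Bigl(\textstyle\bigwedge^tM^\sharp(x(p))\Bigr)p=e_1\wedge p',$$
where $p'$ is nonzero and decomposable, with $X_{p'}=X'$.

The coordinates of $p'$ are among those of the left side. So they are homogeneous polynomials in $p$ of degree $e'=1+t(k-1)e$.

*Step 3: assembling the frame.* Choose a form $\nu$ of degree $e'D'$ on $\bigwedge^t\mathbb F_q^k$ with no nontrivial zero. If $D'=0$, take $\nu=1$. Otherwise $e'D'\ge 2^{k-1}\ge\binom kt$, and we restrict the norm form of $\mathbb F_{q^{e'D'}}$ to a subspace of dimension $\binom kt$. Then
$$R(p)=M(x(p))\begin{pmatrix}\nu(p)&0\\0&R'(p')\end{pmatrix}$$
is a frame of degree $D=e+e'D'$. This number is independent of $q$, and $D+1\le(k+1)^{k+1}(D'+1)$ gives the stated bound.

*The case $t=k-1$.* The functional $z\mapsto p\wedge z\in\bigwedge^k\mathbb F_q^k\cong\mathbb F_q$ equals $z\mapsto\operatorname{Tr}(\alpha(p)z)$, where $\alpha(p)\in\mathbb F_{q^k}$ is linear in $p$. Thus $X_p=\alpha(p)^{-1}\ker\operatorname{Tr}$.

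Fix an invertible matrix $R_0$ whose first $k-1$ columns span $\ker\operatorname{Tr}$. Then $R(p)=M^\sharp(\alpha(p))R_0$ is a frame of degree $k-1$. ∎

## 4. Proof of Theorem 1

Let $K=\mathbb F_{q^v}$ with $v\ge k$. Subspaces of $K$ are always $\mathbb F_q$-subspaces. Fix a frame $R$ of degree $D$ for $(k,t)$, and put
$$E=D\min(t,j),\qquad r=\binom{tj+E}{E}-1,\qquad C=1+jr. \tag{2}$$
For $\delta=2$ we have $j=1$ and $E=t=k-1$, so $C=\binom{2k-2}{k-1}$. In general $r<(E+1)^{tj}$, so $C\le\exp(O(k^4\log k))$.

Let $Z=(Z_{ab})$, with $0\le a<t$ and $0\le b<j$, be a matrix of indeterminates. By (M), each $t$-subspace $Y\le K$ determines a unique matrix $z(Y)\in K^{t\times j}$ such that
$$y^{q^{t+b}}=\sum_{a<t}z_{ab}(Y)\,y^{q^a}\qquad(y\in Y,\ 0\le b<j). \tag{3}$$

Our codewords will be graphs of linear maps on $k$-subspaces $U\le K$. From the restriction of the map to any $t$-subspace $Y\le U$, one will be able to compute a label. That label identifies $U$, and the whole map can then be recovered.

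### 4.1 Labels

Let $\Phi$ be the set of $k\times j$ matrices over $\mathbb F_q$ whose last $j$ rows form an invertible matrix. Then
$$|\Phi|=q^{kj}\prod_{i=1}^{j}(1-q^{-i}).$$

**Lemma 7.** *To each $k$-subspace $U\le K$ and each $\phi\in\Phi$ one can assign a $j$-tuple $f_{U,\phi}\in K[Z]^j$ of polynomials of degree at most $E$, with the following property. If $Y\le U\cap U'$ is a $t$-subspace and $f_{U,\phi}(z(Y))=f_{U',\phi'}(z(Y))$, then $(U,\phi)=(U',\phi')$.*

*Proof.* For each $U$ fix a basis $u=(u_1,\dots,u_k)$, written as a row. Let $\Omega_U$ be its $k\times k$ Moore matrix.

Let $\pi_U(Z)$ be the wedge product of the $t$ rows of $(I_t\mid Z)\,\Omega_U^{-1}$. By the Cauchy–Binet formula, its coordinates are $K$-linear combinations of maximal minors of $(I_t\mid Z)$. They therefore have degree at most $\min(t,j)$. Define
$$f_{U,\phi}(Z)=u\,R\bigl(\pi_U(Z)\bigr)\,\phi .$$
Its entries have degree at most $E$.

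Let $Y\le U$ be a $t$-subspace. Fix a basis $y_1,\dots,y_t$ that depends only on $Y$. Let $\Omega_Y$ be its $t\times t$ Moore matrix, and let $\Delta=\det\Omega_Y\neq0$.

Write $y_i=\sum_lB_{il}u_l$ with $B\in\mathbb F_q^{t\times k}$, and let $p$ be the wedge product of the rows of $B$. By (3),
$$B\,\Omega_U=(y_i^{q^a})_{1\le i\le t,\ 0\le a<k}=\Omega_Y\,(I_t\mid z(Y)).$$
Hence $\pi_U(z(Y))=\Delta^{-1}p$. Since $R$ is homogeneous of degree $D$,
$$\Delta^D f_{U,\phi}(z(Y))=u\,R(p)\,\phi . \tag{4}$$

The vector $p$ is nonzero, decomposable and defined over $\mathbb F_q$. So $uR(p)$ is a basis of $U$ whose first $t$ members span $Y$. By the definition of $\Phi$, the $j$ entries of (4) together with $Y$ span $U$.

Thus $Y$ and $f_{U,\phi}(z(Y))$ determine $U$, and hence $u$ and $p$. They then determine $\phi$, which is the coordinate matrix of (4) in the basis $uR(p)$. ∎

### 4.2 Linear maps that carry a label

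**Lemma 8.** *For each $f\in K[Z]$ of degree at most $E$ there is a set $\mathcal G(f)$ of $|K|^{tr-1}$ $\mathbb F_q$-linear maps $K\to K^r$, with the following property. Suppose $g\in\mathcal G(f)$ and $g'\in\mathcal G(f')$ agree on a $t$-subspace $Y$. Then:*

*(i) $f(z(Y))=f'(z(Y))$;*

*(ii) if $f=f'$, then $g=g'$.*

*Proof.* Let $\mathcal M$ be the set of nonconstant monomials in $Z$ of degree at most $E$, so $|\mathcal M|=r$. For each $m\in\mathcal M$ fix a factorization
$$m=Z_{a(m)b(m)}\cdot m^-,\qquad m^-\in\mathcal M\cup\{1\}.$$
Write $f=f_1+\sum_{m\in\mathcal M}f_m\,m$.

Consider parameters $\theta_{m,a}\in K$, for $m\in\mathcal M$ and $0\le a<t$. For $m\in\mathcal M\cup\{1\}$ put
$$\sigma_m=\sum_{w\in\mathcal M:\ w^-=m}\theta_{w,a(w)} .$$
Impose the single linear condition $\sigma_1=f_1$. It is nontrivial because $E\ge1$, so it has $|K|^{tr-1}$ solutions $\theta$. For each solution define $g=(g_m)_{m\in\mathcal M}$ by
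$$g_m(x)=\sum_{a<t}\theta_{m,a}\,x^{q^a}+(f_m-\sigma_m)\,x^{q^{t+b(m)}} .$$
Let $\mathcal G(f)$ be the set of these maps.

Fix $Y$ and write $z=z(Y)$. By (3), on $Y$ we have $g_m(y)=\sum_{a<t}\rho_{m,a}y^{q^a}$, where
$$\rho_{m,a}=\theta_{m,a}+(f_m-\sigma_m)\,z_{a\,b(m)} . \tag{5}$$
By (M), the restriction $g|_Y$ determines all the $\rho_{m,a}$. Now
$$\sum_{m\in\mathcal M}m^-(z)\,\rho_{m,a(m)}
=\sum_{m\in\mathcal M\cup\{1\}}m(z)\,\sigma_m+\sum_{m\in\mathcal M}m(z)\,(f_m-\sigma_m)=f(z),$$
where the last step uses $\sigma_1=f_1$. The left side depends only on $Y$ and $g|_Y$. This proves (i).

Next suppose $f$ is known. We have $\sigma_m=0$ when $\deg m=E$. In general $\sigma_m$ involves only parameters $\theta_{w,a}$ with $\deg w=\deg m+1$. So (5) determines all $\theta_{m,a}$ by downward induction on $\deg m$. This proves (ii), and it shows that distinct $\theta$ give distinct maps. ∎

### 4.3 The code

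Choose the following data:

- a $k$-subspace $U\le K$;
- a matrix $\phi\in\Phi$;
- for $1\le i\le j$, a map $g^{(i)}\in\mathcal G(f^{(i)}_{U,\phi})$, where $f^{(i)}_{U,\phi}$ is the $i$-th entry of $f_{U,\phi}$.

The corresponding codeword is the $k$-subspace
$$\bigl\{(x,g^{(1)}(x),\dots,g^{(j)}(x)):x\in U\bigr\}\le K^{1+jr}\cong\mathbb F_q^{Cv}.$$

**Distance.** Suppose the words with data $(U,\phi,g)$ and $(U',\phi',g')$ share a $t$-subspace. Its projection to the first coordinate is a $t$-subspace $Y\le U\cap U'$ on which $g$ and $g'$ agree.

Lemma 8(i) gives $f_{U,\phi}(z(Y))=f_{U',\phi'}(z(Y))$. Lemma 7 then gives $(U,\phi)=(U',\phi')$, and Lemma 8(ii) gives $g=g'$. So distinct data give words at distance at least $2\delta$.

**Size.** The number of words is ${v\brack k}_q\,|\Phi|\,q^{vj(tr-1)}$, and
$${v\brack k}_q=q^{k(v-k)}\,\frac{\prod_{i=v-k+1}^{v}(1-q^{-i})}{\prod_{i=1}^{k}(1-q^{-i})}.$$
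The total exponent of $q$ is
$$k(v-k)+kj+vj(tr-1)=t(Cv-k).$$
The factors $1-q^{-i}$ with $i\le j$ in the denominator cancel against those of $|\Phi|$. So for $n=Cv$ the size is $P^*\prod_{i=v-k+1}^v(1-q^{-i})$.

Lemma 4 gives the same formula for every $n\ge Cv+k$. The product exceeds $1-\sum_{i>v-k}q^{-i}\ge1-q^{k-v}$.

Finally, the lower bound in (1) is trivial for $n\le2Ck$. For $n>2Ck$ take $v=\lfloor(n-k)/C\rfloor$. Then $v\ge k$, and $v\ge n/C-k$ because $C,k\ge2$. This gives (1). ∎

## 5. Proof of Corollary 2

Here $t\ge2$. Let $\mathcal C$ contain an LMRD code $\mathcal L$ whose words meet the $(n-k)$-space $S$ trivially. We bound $|\mathcal C|$ by a counting argument of the kind used in [8, 12].

The words of $\mathcal L$ contain $q^{t(n-k)}{k\brack t}_q$ distinct $t$-subspaces. This is the number of all $t$-subspaces meeting $S$ trivially. So every word of $\mathcal C\setminus\mathcal L$ meets $S$ in dimension at least $k-t+1=\delta$. It therefore contains at least ${\delta\brack2}_q$ two-dimensional subspaces of $S$.

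The number of codewords through a given $2$-subspace is at most
$${n-2\brack t-2}_q\Big/{k-2\brack t-2}_q=P\,{k\brack2}_q\Big/{n\brack2}_q .$$
Hence
$$|\mathcal C\setminus\mathcal L|\le P\,\frac{{n-k\brack2}_q}{{n\brack2}_q}\cdot\frac{{k\brack2}_q}{{\delta\brack2}_q}
\le P^*\,\frac{q^{-2k}\,q^{2k-2\delta}}{(1-q^{-\delta})(1-q^{1-\delta})}\le\frac83\,q^{-2\delta}P^* . \tag{6}$$

Also $|\mathcal L|\le(1-q^{-\delta})P^*$ and $q^{-\delta}\le\frac14$. Together these give $|\mathcal C|\le(1-\tfrac13q^{-\delta})P^*$.

Theorem 1 with $v=k+\delta+2$ gives more than $(1-q^{-\delta-2})P^*\ge(1-\tfrac14q^{-\delta})P^*$ words. This proves (a).

Part (b) follows from (6) and from $(1-q^{-\delta-2})P^*<A_q(n,2\delta;k)<P^*$, by expanding $P^*$ in powers of $1/q$. ∎

## 6. Proof of Theorem 3

### 6.1 Coordinates

Let $W=\mathbb F_{q^4}$, viewed over $\mathbb F_q$, and let $V=W\oplus W^*$. For subspaces $X,Y\le W$ of equal dimension and a bilinear form $f:X\times Y\to\mathbb F_q$, put
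$$[X,Y,f]=\{(x,\xi)\in X\oplus W^*:\ \xi|_Y=f(x,\cdot)\}.$$
This is a $4$-subspace of $V$. We have
$$\dim\bigl([X,Y,f]\cap[X',Y',f']\bigr)=\dim(X\cap X')-\rho+4-\dim(Y+Y'), \tag{7}$$
where $\rho$ is the rank of $f-f'$ on $(X\cap X')\times(Y\cap Y')$.

Indeed, for $x\in X\cap X'$ the two conditions on $\xi$ are compatible exactly when $f(x,\cdot)$ and $f'(x,\cdot)$ agree on $Y\cap Y'$. In that case they prescribe $\xi$ precisely on $Y+Y'$.

### 6.2 A subspace of the Gabidulin code

Every bilinear form on $W$ can be written uniquely as
$$g(x,y)=\operatorname{Tr}_{q^4/q}\Bigl(y\sum_{i=0}^3c_ix^{q^i}\Bigr),\qquad c_i\in W .$$
Let $G$ be the space of forms with $c_0=0$, so $|G|=q^{12}$. A nonzero polynomial $c_1x^q+c_2x^{q^2}+c_3x^{q^3}$ has at most $q^2$ distinct roots. So every nonzero member of $G$ has rank at least $2$.

For $c\in\mathbb F_{q^2}$ define the quadratic form $Q_c(x)=\operatorname{Tr}_{q^2/q}(c\,x^{q^2+1})$ on $W$.

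**Lemma 9.** *If $c\ne0$, then $Q_c$ does not vanish identically on any $2$-subspace.*

*Proof.* Suppose it vanishes on $L$. Then the values $x^{q^2+1}$, $x\in L$, lie in a single one-dimensional $\mathbb F_q$-space. After dividing $L$ by one of its nonzero elements, we have $L=\langle1,z\rangle$ with $x^{q^2+1}\in\mathbb F_q$ for all $x\in L$.

Taking $x=z$ and $x=1+z$ shows that $z\cdot z^{q^2}$ and $z+z^{q^2}$ lie in $\mathbb F_q$. Hence $z\in\mathbb F_{q^2}$ and $L=\mathbb F_{q^2}$. But then $x^{2(q-1)}=1$ for all $x\in\mathbb F_{q^2}^*$. This is impossible, since $2(q-1)<q^2-1$. ∎

Let $T$ be the space of bilinear forms $g$ on $W$ for which $x\mapsto g(x,x)$ is one of the $Q_c$. It is a union of $q^2$ cosets of the space of alternating forms, so $|T|=q^8$.

For $X\le W$, let $T_X$ be the space of restrictions of members of $T$ to $X\times X$. It contains all alternating forms on $X$. By Lemma 9, the map $c\mapsto Q_c|_X$ is injective when $\dim X\ge2$. Hence
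$$\dim T_X=\binom{\dim X}{2}+2\qquad(\dim X\ge2). \tag{8}$$

**Lemma 10.** *Let $H\le W$ have dimension $3$, and let $L\le W$ have dimension $2$.*

*(a) $T\subseteq G$.*

*(b) If $g\in G\setminus T$, then $g|_{H\times H}\notin T_H$.*

*(c) Every nonzero member of $T_H$ has rank at least $2$.*

*(d) There are $q^2$ bilinear forms on $L$, none in $T_L$, whose pairwise differences have rank $2$.*

*Proof.* (a) There are $q^8$ forms in $G$ with $c_3^q=-c_1$. For these, the $c_1$ and $c_3$ terms of $g(x,x)$ cancel under the trace. What remains is $Q_c(x)$ with $c=c_2+c_2^{q^2}$. So these forms lie in $T$, and by cardinality they make up all of $T$.

(b) A form vanishing on $H\times W$ has rank at most $1$. So restriction from $G$ to the forms on $H\times W$ is injective. Both spaces have dimension $12$, so it is bijective.

It follows that restriction from $G$ to the forms on $H\times H$ is onto, with kernel of dimension $3$. By (8), the same map on $T$ has kernel of dimension $8-5=3$. The two kernels therefore coincide, which gives (b).

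(c) Suppose $f\in T_H$ has rank $1$ and $f(x,x)=Q_c(x)$. Then $Q_c$ vanishes on the two-dimensional left radical of $f$, so $c=0$ by Lemma 9. Thus $f$ is alternating and has even rank, a contradiction.

(d) Identify forms on $L$ with $2\times2$ matrices $A$. By (8), $T_L=\{A:\operatorname{tr}(BA)=0\}$ for some matrix $B\ne0$.

Suppose $B$ has rank $1$. Then there are nonzero $x,y\in L$ with $f(x,y)=0$ for all $f\in T_L$. Taking $f$ nonzero and alternating shows that $y$ is a multiple of $x$. Then $Q_c(x)=0$ for all $c$, so $x^{q^2+1}=0$, a contradiction. Hence $B$ is invertible.

Choose an irreducible polynomial $\lambda^2+\beta\lambda+\gamma$ over $\mathbb F_q$, and let
$$F_0=\left\{B^{-1}\begin{pmatrix}a&b\\ \beta a+\gamma b&-a\end{pmatrix}:a,b\in\mathbb F_q\right\}\subseteq T_L .$$
The second factor has determinant $-(a^2+\beta ab+\gamma b^2)$. So the nonzero members of $F_0$ are invertible. For any $f_0\notin T_L$, the coset $f_0+F_0$ is as required. ∎

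### 6.3 The code

Fix a parallelism of $W$, which exists for every $q$ [6]. This is a partition of the $2$-subspaces of $W$ into $q^2+q+1$ spreads. Each spread consists of $q^2+1$ subspaces that pairwise meet trivially.

For each ordered pair $(L,L')$ of members of the same spread, choose a set $F_{L,L'}$ of $q^2$ forms on $L\times L'$ whose pairwise differences have rank $2$. If $L\ne L'$, any $2\times2$ MRD code of rank distance $2$ will do. If $L=L'$, use Lemma 10(d), so that $F_{L,L}\cap T_L=\emptyset$.

The code is the union of four families.

| Family | Words | Number |
|---|---|---|
| $\mathcal C_4$ | $[W,W,g]$ with $g\in G\setminus T$ | $q^{12}-q^8$ |
| $\mathcal C_3$ | $[H,H,f]$ with $\dim H=3$ and $f\in T_H$ | $q^5(q^3+q^2+q+1)$ |
| $\mathcal C_2$ | $[L,L',f]$ with $L,L'$ in one spread and $f\in F_{L,L'}$ | $q^2(q^2+1)^2(q^2+q+1)$ |
| $\mathcal C_0$ | $[0,0,0]=W^*$ | $1$ |

The family $\mathcal C_2$ is the coset part of [8, 13], with its cosets now chosen to avoid the new family $\mathcal C_3$. The four sizes add up to $M_1(q)$.

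We use (7) to check that any two of the listed words meet in dimension at most $2$.

- **$\mathcal C_0$ and any other word $[X,Y,f]$.** The dimension is $4-\dim Y\le2$.
- **$\mathcal C_4$ and $\mathcal C_4$.** The dimension is $4-\rho$, and $\rho\ge2$.
- **$\mathcal C_4$ and $\mathcal C_3$.** The dimension is $3-\rho$, and $\rho\ge1$ by Lemma 10(b).
- **$\mathcal C_4$ and $\mathcal C_2$.** The dimension is $2-\rho$.
- **$\mathcal C_3$ and $\mathcal C_3$.** For different hyperplanes the dimension is $2-\rho$. For the same hyperplane it is $4-\rho$, and $\rho\ge2$ by Lemma 10(c).
- **$\mathcal C_3$ and $\mathcal C_2$.** The dimension is $\dim(H\cap L)-\rho+4-\dim(H+L')$. It can exceed $2$ only if $L,L'\le H$ and $\rho=0$. Two $2$-subspaces of $H$ meet nontrivially, so then $L=L'$. But now $\rho=0$ contradicts $F_{L,L}\cap T_L=\emptyset$.
- **$\mathcal C_2$ and $\mathcal C_2$.** For pairs $(L_1,L_1')$ and $(L_2,L_2')$, the dimension is $\dim(L_1\cap L_2)+\dim(L_1'\cap L_2')-\rho$. For different spreads this is at most $1+1$. For different pairs in one spread it is at most $2+0$. For the same pair it is $4-2$.

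Hence $A_q(8,4;4)\ge M_1(q)$. For $q=2$ the count is $3840+480+700+1=5021$.

### 6.4 Lengths $n\ge12$

Lemma 4 gives $A_q(n,4;4)\ge q^{3(n-8)}M_1(q)$. Put $m=n-4$. By [8, Theorem 11], a code containing an LMRD code has at most
$$q^{3m}+{m\brack2}_q\,q^{m-2}(q^2+1)+A_q(m,4;4)$$
words. The packing bound gives $A_q(m,4;4)<2q^{3(m-4)}$.

Let $x=1/q$ and
$$\eta=\frac{1+x^2}{(1-x)(1-x^2)}\le\frac{10}3 .$$
After division by $q^{3m}$, the MRD bound is less than $1+\eta x^4+2x^{12}$. After the same division, our size is
$$1+x^4\bigl[\eta(1-x^3)(1-x^4)+x+x^2+x^3\bigr]+x^{12}.$$
Since $x\le\frac12$, we have $x+x^2+x^3\ge7x^3$ and $\eta(x^3+x^4)\le5x^3$. So the difference is at least $2x^7-x^{12}>0$. ∎
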